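\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Tor}{\mathsf T}
\newcommand{\e}{\mathbf e}
\newcommand{\va}{\mathbf a}
\newcommand{\vm}{\mathbf m}
\newcommand{\vu}{\mathbf u}
\newcommand{\vx}{\mathbf x}
\newcommand{\vy}{\mathbf y}
\newcommand{\bphi}{\bm\varphi}
\newcommand{\bpsi}{\bm\psi}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The hybrid mean value theorem]{A Short Proof of the Hybrid Vinogradov Mean Value Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
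Let $\varphi_1,\ldots,\varphi_d$ be integer polynomials with linearly independent derivatives. Chen and Shparlinski (2019) bounded the moments of the sums
$$
\sum_{n=1}^N a_n\exp\bigl(2\pi i(u_1\varphi_1(n)+\ldots+u_d\varphi_d(n))\bigr),
$$
maximised over some of the $u_j$ and averaged over the others. Their theorem contains the sharp Vinogradov mean value theorem, which the known proofs quote. We give a short proof of the whole result, Vinogradov's theorem included. We follow the induction of Wooley and of Guo, Li, Yung and Zorin-Kranich, but apply it to all measures that are invariant under certain polynomial phases. This removes most of the apparatus of those works.
\end{abstract}

\maketitle

\section{Introduction}

Write $\Tor_d=(\R/\Z)^d$, $\e(x)=\exp(2\pi ix)$ and $s(d)=d(d+1)/2$. To polynomials $\bphi=(\varphi_1,\ldots,\varphi_d)\in\Z[X]^d$ and complex weights $\va=(a_n)_{n=1}^\infty$ we attach the \emph{Weyl sums}
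$$
T_{\va,\bphi}(\vu;N)=\sum_{n=1}^N a_n\,\e\bigl(u_1\varphi_1(n)+\ldots+u_d\varphi_d(n)\bigr),\qquad \vu\in\Tor_d.
$$
For $a_n=1$ and $\varphi_j=X^j$, the sharp \emph{Vinogradov mean value theorem} bounds their moment of order $2s(d)$ by $N^{s(d)+o(1)}$. It was proved by Wooley~\cite{Wcubic} for $d=3$ and by Bourgain, Demeter and Guth~\cite{BDG} for $d\ge4$. Wooley~\cite{Wnested} then treated general weights and polynomials by nested efficient congruencing. Heath-Brown~\cite{HB} simplified the cubic case. For general $d$, the shortest proof we know of is the decoupling argument of Guo, Li, Yung and Zorin-Kranich~\cite{GLYZ}; see~\cite{JL} for a $p$-adic version.

Now let $1\le k\le d$ and split $\vu=(\vx,\vy)\in\Tor_k\times\Tor_{d-k}$. After the almost everywhere bounds of~\cite{Wpert,CSnew}, Chen and Shparlinski~\cite{CS} estimated the \emph{hybrid mean values}
$$
M_{k,\rho}(\va,\bphi,N)=\int_{\Tor_k}\sup_{\vy\in\Tor_{d-k}}|T_{\va,\bphi}(\vx,\vy;N)|^\rho\,d\vx.
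$$
They count boxes on which the sum is large, project these boxes and sum over level sets; see also~\cite{BCS}. For $a_n=1$ and the monomials $X,\ldots,X^d$, X.~Chen, Miao, Yuan and Zhao~\cite[Theorem~1.2]{CMYZ} have recently obtained a sharper bound by a direct argument with Dirichlet kernels.

All these arguments quote the mean value theorem, which is the case $k=d$ and carries nearly all of the difficulty. Here we give a complete proof, and it is this case that we simplify. We need only the inequalities of H\"older and Minkowski, orthogonality, the Vandermonde determinant and Bertrand's postulate.

\section{Hybrid mean value theorems}

\subsection{Notation and conventions}
Both $U\ll V$ and $U=O(V)$ mean that $|U|\le CV$, where $C$ may depend on $\bphi$ and on parameters declared to be fixed. A bound $U\le N^{o(1)}V$ means that for each $\varepsilon>0$ we have $U\le N^\varepsilon V$ once $N$ is large. The letter $p$ denotes a prime, and a \emph{class of level $a$} is a residue class modulo $p^a$. Congruences between polynomials are coefficientwise.

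\subsection{Main results}
Put
$$
W(X;\bphi)=\det\bigl(\varphi_j^{(i)}(X)\bigr)_{i,j=1}^d
\qquad\text{and}\qquad
\sigma_k(\bphi)=\sum_{j=k+1}^d\deg\varphi_j.
$$
This is the Wronskian of~\cite{Wnested}. The one printed in~\cite{CS} has to be read in this way, as we explain in Section~\ref{sec:W}. Our goal is~\cite[Theorem~2.1]{CS}.

\begin{theorem}\label{thm:hybrid}
Let $\bphi\in\Z[X]^d$ with $W(X;\bphi)$ not identically zero, let $|a_n|\le n^{o(1)}$ and let $1\le k\le d$. If $0<\rho\le2s(d)+d-k$, then
$$
M_{k,\rho}(\va,\bphi,N)\le N^{\mu(\bphi,k)\rho+o(1)},\qquad N\to\infty,
$$
where
$$
\mu(\bphi,k)=\frac{s(d)+\sigma_k(\bphi)+d-k}{2s(d)+d-k}.
$$
\end{theorem}

On the way we prove the mean value theorem in Wooley's form~\cite[Theorem~1.1]{Wnested}.

\begin{theorem}\label{thm:mvt}
Let $\bphi\in\Z[X]^d$ with $W(X;\bphi)$ not identically zero. Then, uniformly in $\va$,
$$
\int_{\Tor_d}|T_{\va,\bphi}(\vu;N)|^{2s(d)}\,d\vu\le N^{o(1)}\Bigl(\sum_{n=1}^N|a_n|^2\Bigr)^{s(d)},\qquad N\to\infty.
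$$
\end{theorem}

The induction on the degree through mixed moments is due to Wooley~\cite{Wnested}, and we close it with the linear inequalities of~\cite[Section~4]{GLYZ}. The new point is to forget the torus and retain only the symmetries of the joint distribution of the summands. Restricting to a residue class, and using one factor of a mixed moment as a weight, then produce objects of the same kind. A single rescaling lemma handles both operations.

\section{Preliminaries}

\subsection{Measures with polynomial symmetries}
Let $\cN\subseteq\Z$ be finite, and let $\nu$ be a finite positive Borel measure of compact support on $\CC^{\cN}$. We call $P\in\R[X]$ a \emph{symmetry} of $\nu$ if the map
$$
(z_n)_{n\in\cN}\mapsto\bigl(z_n\,\e(P(n))\bigr)_{n\in\cN}
$$
preserves $\nu$. The symmetries form an additive group containing $\Z[X]$. From now on a \emph{measure} is such a $\nu$, with any $\cN$, for which all real constants are symmetries. We write $\|\cdot\|_q$ for the norm of $L^q(\nu)$ and put
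$$
f_I(z)=\sum_{n\in I\cap\cN}z_n,\qquad I\subseteq\Z.
$$

Given $p$ and integers $d\ge1$, $h\ge0$, we say that a measure has \emph{type $(d,h)$} if it has symmetries $\psi_1/p^{dh},\ldots,\psi_d/p^{dh}$, where
\begin{equation}\label{eq:type}
\psi_j\in\Z[X],\qquad\psi_j\equiv X^j\pmod p,\qquad j=1,\ldots,d.
\end{equation}
Let $D_d(h)$ be the least constant such that all measures of type $(d,h)$ satisfy
\begin{equation}\label{eq:D}
\|f_\Z\|_{2s(d)}^2\le D_d(h)^2\sum_{L\text{ of level }h}\|f_L\|_{2s(d)}^2.
\end{equation}
It depends on $p$. The case $\#\cN=1$ and the Cauchy inequality show that $1\le D_d(h)\le p^{h/2}$. We set
$$
\delta_d(h)=\limsup_{p\to\infty}\frac{\log D_d(h)}{\log p},
$$
and the aim of this section is to show that $\delta_d(h)=o(h)$.

\subsection{Rescaling}

\begin{lemma}\label{lem:rescale}
Let $h\ge1$, $\xi\in\Z$ and $\bpsi\in\Z[X]^d$ with $p\nmid W(\xi;\bpsi)$. Let $\nu$ be a measure with symmetries $\psi_1/p^{dh},\ldots,\psi_d/p^{dh}$.
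\begin{itemize}
\item[(i)] There are $\chi_j\in X^j+X^{d+1}\Z[X]$, $j=1,\ldots,d$, such that each $\chi_j(X-\xi)/p^{dh}$ is a symmetry. If~\eqref{eq:type} holds, then also $\chi_j\equiv X^j\pmod p$.
\item[(ii)] If $I=\xi+p^a\Z$ with $1\le a\le h$, then
$$
\|f_I\|_{2s(d)}^2\le D_d(h-a)^2\sum_{L\subseteq I\text{ of level }h}\|f_L\|_{2s(d)}^2.
$$
\end{itemize}
\end{lemma}

\begin{proof}
(i) Write
$$
\psi_j(\xi+X)=\psi_j(\xi)+\sum_{i=1}^dA_{ji}X^i+X^{d+1}R_j(X),\qquad R_j\in\Z[X].
$$
Since $W(\xi;\bpsi)=1!\cdots d!\,\det A$, the integer matrix $A$ has an inverse $A'$ modulo $p^{dh}$. Take $\chi_j=X^j+X^{d+1}\sum_iA'_{ji}R_i$. Then $\chi_j(X-\xi)$ is congruent modulo $p^{dh}$ to $\sum_iA'_{ji}\psi_i$ plus a constant, which gives the required symmetry. Under~\eqref{eq:type}, every $R_i$ vanishes modulo $p$.

(ii) Let $\nu'$ be the image of $\nu$ under $(z_n)_n\mapsto(z_{\xi+p^am})_m$. If $P(X)$ is a symmetry of $\nu$, then $P(\xi+p^aX)$ is a symmetry of $\nu'$. Hence $\nu'$ has the symmetries
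$$
p^{(d-j)a}\,\frac{\chi_j(p^aX)}{p^{dh}}=\frac{p^{-ja}\chi_j(p^aX)}{p^{d(h-a)}},\qquad j=1,\ldots,d.
$$
The last numerator lies in $X^j+p\Z[X]$. So $\nu'$ has type $(d,h-a)$, and~\eqref{eq:D} for $\nu'$ is the claimed inequality.
\end{proof}

For $p>d$ the lemma applies to every measure of type $(d,h)$ and every $\xi$, because~\eqref{eq:type} gives $W(\xi;\bpsi)\equiv1!\cdots d!\pmod p$.

\subsection{Mixed moments}
Let $p>d\ge2$, $h\ge1$ and $s=s(d)$. For a measure of type $(d,h)$ and a class $I$ of level at most $h$, put
$$
E_I=\Bigl(\sum_{L\subseteq I\text{ of level }h}\|f_L\|_{2s}^2\Bigr)^{1/2}.
$$
For real $0\le t\le s$ and integers $1\le a,b\le h$, let $K_t(a,b)$ be the least constant such that
$$
\int|f_I|^{2t}|f_J|^{2s-2t}\,d\nu\le K_t(a,b)^{2s}E_I^{2t}E_J^{2s-2t}
$$
for all $\nu$ of type $(d,h)$ and all classes $I,J$ of levels $a,b$ that are distinct modulo $p$. It depends on $p$ and $h$, and it is at most $p^{h/2}$.

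\begin{lemma}\label{lem:easy}
The following hold.
\begin{itemize}
\item[(i)] $K_t(a,b)=K_{s-t}(b,a)$, and $\log K_t(a,b)$ is convex in $t$.
\item[(ii)] $K_0(a,b)\le D_d(h-b)$.
\item[(iii)] $D_d(h)\le D_d(h-1)+p^{2b+1}K_t(1,b)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from the definition and the H\"older inequality, and (ii) is Lemma~\ref{lem:rescale}(ii).

For (iii), at a given point choose a class $I_0$ of level $1$ with $|f_{I_0}|$ largest, and then a class $J\subseteq I_0$ of level $b$ with $|f_J|$ largest. Every other class $I$ of level $1$ has $|f_I|\le|f_{I_0}|\le p^b|f_J|$. Therefore, at every point,
$$
|f_\Z|\le\Bigl(\sum_{I\text{ of level }1}|f_I|^2\Bigr)^{1/2}+p^b\sum_{I,J}|f_I|^{t/s}|f_J|^{1-t/s},
$$
where the last sum is over the at most $p^{b+1}$ pairs of classes of levels $1,b$ that are distinct modulo $p$. Now take $L^{2s}$-norms. The first term contributes at most $D_d(h-1)E_\Z$, by the triangle inequality in $L^s$ and Lemma~\ref{lem:rescale}(ii). Each pair contributes at most $p^bK_t(1,b)E_\Z$.
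\end{proof}

The next lemma brings in the lower degrees. It plays the role of~\cite[Lemma~7.1]{Wnested}.

\begin{lemma}\label{lem:lower}
If $1\le l<d$ and $c$ is an integer with $a\le c\le h$ and $lc\le(d-l+1)b$, then
$$
K_{s(l)}(a,b)\le D_l(c-a)K_{s(l)}(c,b).
$$
\end{lemma}

\begin{proof}
Put $t=s(l)$. Let $\nu$ have type $(d,h)$, and let $I=\xi+p^a\Z$ and $J=\zeta+p^b\Z$ with $p\nmid\xi-\zeta$. Take $\chi_1,\ldots,\chi_d$ from Lemma~\ref{lem:rescale}(i) at the point $\zeta$. As $lc\le dh$, the $l$ polynomials
$$
\chi_j(X-\zeta)/p^{lc},\qquad d-l<j\le d,
$$
are symmetries of $\nu$. They take integer values on $J$, since $X^{d-l+1}$ divides $\chi_j$ and $lc\le(d-l+1)b$. So they leave $f_J$ unchanged, and they are also symmetries of the measure
$$
\nu'=|f_J|^{2s-2t}\,\nu.
$$
Since $\chi_j\equiv X^j\pmod p$, the Vandermonde determinant shows that the Wronskian of their numerators at $\xi$ is congruent to
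$$
(\xi-\zeta)^{l(d-l)}\prod_{d-l<j\le d}j\prod_{d-l<i<j\le d}(j-i)\not\equiv0\pmod p.
$$
Thus Lemma~\ref{lem:rescale}(ii) applies to $\nu'$ with $(l,c)$ in place of $(d,h)$. Summing over the classes $I'\subseteq I$ of level $c$, and keeping the notation $E$ for $\nu$, we get
\begin{align*}
\Bigl(\int|f_I|^{2t}\,d\nu'\Bigr)^{1/t}
&\le D_l(c-a)^2\sum_{I'}\Bigl(\int|f_{I'}|^{2t}\,d\nu'\Bigr)^{1/t}\\
&\le D_l(c-a)^2\bigl(K_t(c,b)^{2s}E_J^{2s-2t}\bigr)^{1/t}\sum_{I'}E_{I'}^2.
\end{align*}
The last sum equals $E_I^2$. It remains to raise this to the power $t$ and use $D_l(c-a)^{2t}\le D_l(c-a)^{2s}$.
\end{proof}

\subsection{Induction on the degree}

\begin{lemma}\label{lem:key}
For every $d\ge1$ we have $\delta_d(h)=o(h)$ as $h\to\infty$.
\end{lemma}

\begin{proof}
Let $d=1$ and $m\not\equiv n\pmod{p^h}$. By~\eqref{eq:type}, $\psi_1(m)-\psi_1(n)$ is $m-n$ times an integer prime to $p$. So the symmetry $\psi_1/p^h$ multiplies $z_m\overline{z_n}$ by a constant other than $1$, and $\int z_m\overline{z_n}\,d\nu=0$. Hence the $f_L$ in~\eqref{eq:D} are orthogonal and $\delta_1(h)=0$.

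Now suppose that the lemma fails for some $d\ge2$ and holds in all lower degrees. Then $\delta_d(h)-\eta h$ is unbounded above for some $\eta>0$. Let $\cH$ be the infinite set of those $h$ at which it exceeds all its earlier values. Thus
\begin{equation}\label{eq:record}
\delta_d(h-b)\le\delta_d(h)-\eta b,\qquad h\in\cH,\quad 1\le b\le h.
\end{equation}
For fixed $t,a,b$ define
$$
\beta_t(a,b)=\limsup_{h\in\cH,\ h\to\infty}\Bigl(\limsup_{p\to\infty}\frac{\log K_t(a,b)}{\log p}-\delta_d(h)\Bigr).
$$
By Lemma~\ref{lem:easy}(i),(ii) and~\eqref{eq:record}, this is a convex function of $t$ with values in $[-\infty,0]$, and
$$
\beta_t(a,b)=\beta_{s-t}(b,a),\qquad\beta_0(a,b)\le-\eta b.
$$
For $h\in\cH$ we have $\delta_d(h-1)<\delta_d(h)$. So in Lemma~\ref{lem:easy}(iii) the last term must reach the exponent $\delta_d(h)$ as $p\to\infty$, which gives
$$
\beta_t(1,b)\ge-2b-1.
$$

For $0\le l<d$ and large $b$ put
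$$
B_l(b)=\sup_{\substack{a\ge1\\ la\le(d-l+1)b}}\beta_{s(l)}(a,b),\qquad
\lambda_l=\limsup_{b\to\infty}\frac{B_l(b)}b.
$$
The bounds above show that $-2\le\lambda_l\le0$ and $\lambda_0\le-\eta$.

Let $1\le l<d$, $m=d-l+1$ and $c=\lfloor mb/l\rfloor$. Since $s-s(d-l)=lm+s(l-1)$, we have
$$
s(l)=\frac1m\bigl(s-s(d-l)\bigr)+\frac{m-1}m\,s(l-1).
$$
We apply Lemma~\ref{lem:lower}, and then convexity and the induction hypothesis. As $b\to\infty$, this yields
\begin{align*}
B_l(b)&\le\beta_{s(l)}(c,b)+\max_{0\le j<c}\delta_l(j)\\
&\le\frac1m\beta_{s(d-l)}(b,c)+\frac{m-1}m\beta_{s(l-1)}(c,b)+o(b)\\
&\le\frac1mB_{d-l}(c)+\frac{m-1}mB_{l-1}(b)+o(b).
\end{align*}
The last step needs $(d-l)b\le(l+1)c$ and $(l-1)c\le(m+1)b$. Both hold for $b\ge l$, since then $(m-1)b\le lc\le mb$. Dividing by $b$ and using $c/b\to m/l$, we obtain
$$
\lambda_l\le\frac1l\,\lambda_{d-l}+\frac{d-l}{d-l+1}\,\lambda_{l-1},\qquad l=1,\ldots,d-1.
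$$
Add these inequalities. For $1\le j<d$, the coefficient of $\lambda_j$ on the right is
$$
\frac1{d-j}+\frac{d-j-1}{d-j}=1,
$$
so these terms cancel. What remains is $0\le(1-1/d)\lambda_0$, which contradicts $\lambda_0\le-\eta$.
\end{proof}

\section{Proofs of Mean Value Theorems}

\subsection{Proof of Theorem~\ref{thm:mvt}}
Fix an integer $h\ge1$. Fix also an integer $r\ge1$ such that $|W(n;\bphi)|\le N^r$ whenever $1\le n\le N$ and $N\ge2$. Let $\cP$ consist of the $rh$ smallest primes exceeding $N^{1/h}$. They are all $O(N^{1/h})$ by Bertrand's postulate. Their product exceeds $N^r$, so it divides no nonzero value $W(n;\bphi)$ with $1\le n\le N$.

Hence, apart from $O(1)$ zeros of $W(X;\bphi)$, we can partition $\{1,\ldots,N\}$ into $O(N^{1/h})$ sets $\cN$, each contained in a class $\xi+p\Z$ with $p\in\cP$ and $p\nmid W(\xi;\bphi)$. For such a set, let $\nu$ be the image of the Lebesgue measure on $\Tor_{d+1}$ under
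$$
(u_0,\ldots,u_d)\mapsto\bigl(a_n\,\e(u_0+u_1\varphi_1(n)+\ldots+u_d\varphi_d(n))\bigr)_{n\in\cN}.
$$
All real multiples of $1,\varphi_1,\ldots,\varphi_d$ are symmetries of $\nu$. As $p^h>N$, a class of level $h$ contains at most one element of $\cN$. So Lemma~\ref{lem:rescale}(ii) with $a=1$ bounds the $L^{2s(d)}(\Tor_d)$-norm of the part of $T_{\va,\bphi}$ with $n\in\cN$ by $D_d(h-1)\bigl(\sum_{n\in\cN}|a_n|^2\bigr)^{1/2}$. Each zero $n$ of the Wronskian contributes $|a_n|$. By the triangle inequality,
$$
\|T_{\va,\bphi}(\,\cdot\,;N)\|_{L^{2s(d)}(\Tor_d)}\le N^{(1+\delta_d(h-1))/h+o(1)}\Bigl(\sum_{n=1}^N|a_n|^2\Bigr)^{1/2}.
$$
By Lemma~\ref{lem:key}, we can make $(1+\delta_d(h-1))/h$ arbitrarily small by taking $h$ large. \qed

\subsection{Proof of Theorem~\ref{thm:hybrid}}
Put $s=s(d)$ and $\sigma=\sigma_k(\bphi)$. For fixed $\vx$, expand
$$
T_{\va,\bphi}(\vx,\vy;N)^s=\sum_{\vm}c_{\vm}\,\e(\vm\cdot\vy).
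$$
Here $m_j\ll N^{\deg\varphi_{k+j}}$ for $j=1,\ldots,d-k$, so there are $O(N^\sigma)$ terms. The Cauchy inequality and the Parseval identity give
\begin{equation}\label{eq:nik}
\begin{split}
\sup_{\vy}|T_{\va,\bphi}(\vx,\vy;N)|^{2s}&\ll N^\sigma\sum_{\vm}|c_{\vm}|^2\\
&=N^\sigma\int_{\Tor_{d-k}}|T_{\va,\bphi}(\vx,\vy;N)|^{2s}\,d\vy.
\end{split}
\end{equation}
Integrating over $\vx$ and using Theorem~\ref{thm:mvt}, we get
\begin{equation}\label{eq:2s}
M_{k,2s}(\va,\bphi,N)\le N^{s+\sigma+o(1)}.
\end{equation}
Since $|T_{\va,\bphi}|\le N^{1+o(1)}$, it follows that
$$
M_{k,2s+d-k}(\va,\bphi,N)\le N^{s+\sigma+d-k+o(1)}.
$$
This is the assertion for $\rho=2s+d-k$, and the H\"older inequality gives it for all smaller $\rho>0$. \qed

\section{Comments}

\subsection{The Wronskian}\label{sec:W}
In~\cite{CS} the determinant is printed with derivatives of orders $0,\ldots,d-1$. The proof there rests, through~\cite[Lemma~3.1]{CSnew}, on~\cite[Theorem~1.1]{Wnested}, where the orders are $1,\ldots,d$, as here. The two nonvanishing conditions agree when all $\varphi_j(0)=0$, and constant terms do not affect $|T_{\va,\bphi}|$. Without this normalisation the printed condition is too weak. It admits $\bphi=(X,X+1)$, for which, with $a_n=1$ and $k=1$, the supremum equals $N$ for every $\vx$, although $\mu(\bphi,1)=5/7$.

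\subsection{Comparison with earlier proofs}
Inequality~\eqref{eq:nik} is a classical case of Nikolskii's inequality~\cite{Nik}, and we claim no novelty for that step. For $a_n=1$ and the monomials $X,\ldots,X^d$, the bound~\eqref{eq:2s} is in~\cite[Theorem~1.2]{CMYZ}.

The saving lies in Theorem~\ref{thm:mvt}, whose original proof occupies~\cite[Sections~3--12]{Wnested}. The shorter argument of~\cite{GLYZ}, which states the mean value bound for monomials, has several stages that are absent here.
\begin{itemize}
\item Smooth weights, the uncertainty principle, localisation to balls and averaging over fibres are replaced by the observation that $|f_J|^{2s-2t}\nu$ keeps $l$ symmetries.
\item No second iteration is needed to pass from the moment curve to other curves. Condition~\eqref{eq:type}, which is Wooley's $p^c$-spacing with $c=1$, is restored by one rescaling.
\item The Whitney decomposition and the passage from symmetric to asymmetric moments are replaced by the pointwise inequality behind Lemma~\ref{lem:easy}(iii). Thanks to~\eqref{eq:record}, it does not have to be iterated.
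\end{itemize}

Three smaller devices are also borrowed. Singling out the largest piece of a sum follows Bourgain and Guth~\cite{BG}, the set $\cH$ is a simple form of P\'olya peaks, and choosing among boundedly many large primes is familiar from the $p$-adic method of Linnik and Karatsuba.

\end{document}
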